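\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ca}{\mathfrak{a}}
\newcommand{\ce}{\mathfrak{e}}
\newcommand{\cf}{\mathfrak{f}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\ch}{\mathfrak{h}}
\newcommand{\ck}{\mathfrak{k}}
\newcommand{\cl}{\mathfrak{l}}
\newcommand{\cs}{\mathfrak{s}}
\newcommand{\cu}{\mathfrak{u}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\syp}{\mathfrak{sp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
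\newtheorem{lm}[thm]{Lemma}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The four-point theorem for totally geodesic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berndt and Olmos proved that in an irreducible symmetric space, with one exception up to duality, the least codimension of a totally geodesic submanifold is attained by a reflective submanifold. We show that reflectivity can be forced without assuming any symmetry. In a complete, simply connected, real analytic Riemannian manifold, every totally geodesic submanifold through four generic points is reflective. The number four is optimal. We determine all these submanifolds and the isometries that produce them. As an application we extend Cartan's axiom of planes to a characterization of Grassmannians among smooth Riemannian manifolds.
\end{abstract}

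\maketitle

\section{Introduction}

For most Riemannian metrics the only totally geodesic submanifolds are the obvious ones (\cite{MW}, \cite{LP}). The main source of examples is symmetry, since every component of the fixed point set of a group of isometries is totally geodesic. A component of the fixed point set of an isometric involution is called \textit{reflective}; we regard the ambient manifold itself as reflective. This paper is about the converse:

\smallskip
\textit{Does a large supply of totally geodesic submanifolds have to come from isometries?}

\smallskip
Schur (\cite{S}) proved that a metric is rotationally symmetric about $p$ if every $2$-plane at $p$ is tangent to a totally geodesic surface. Cartan (\cite{C}) characterized the spaces of constant curvature by his axiom of planes. Later axioms prescribe other families of tangent spaces, such as the holomorphic planes of a K\"ahler manifold (see \cite{Ch}). Filip, Fisher and Lowe (\cite{FFL}) proved that a closed, negatively curved, analytic manifold of dimension $\geq 3$ with infinitely many closed totally geodesic hypersurfaces is hyperbolic.

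For symmetric spaces the question leads to the index, which is the least codimension of a proper totally geodesic submanifold. Berndt and Olmos (\cite{BO}) proved that the index of an irreducible symmetric space is attained by a reflective submanifold, except for $G_2/SO_4$ and its dual. Gorodski, Kollross and Wilking (\cite{GKW}) compared the totally geodesic span of generic points of a symmetric space with fixed point sets.

Each of these results fixes something in advance: the tangent spaces, the codimension and the sign of the curvature, or the isometry group. Our main result needs none of these data.

\begin{thm} \label{four}
Let $M$ be a complete, simply connected, real analytic Riemannian manifold and $p \in M$. For almost all $(q_1,q_2,q_3) \in M^3$, every connected complete totally geodesic submanifold containing $p,q_1,q_2,q_3$ is reflective.
\end{thm}

Four cannot be replaced by three: three generic points of $\OO P^2$ lie on a totally geodesic $\CC P^2$, which is not reflective (Remark \ref{sharp}).

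We can say exactly which submanifolds occur. For $\FF \in \{\RR,\CC,\HH\}$, let $U_a(\FF)$ be $O_a$, $U_a$ or $Sp_a$ respectively. It acts by left multiplication on the space $\FF^{a \times x}$ of matrices. A \textit{standard decomposition} of a Euclidean space $T$ is an orthogonal decomposition
\begin{equation} \label{standard}
T = T_0 \oplus \FF_1^{a_1 \times x_1} \oplus \ldots \oplus \FF_s^{a_s \times x_s}, \qquad s \geq 0, \quad a_j > 3x_j > 0.
\end{equation}
Its group is $K = U_{a_1}(\FF_1) \times \ldots \times U_{a_s}(\FF_s)$, acting trivially on $T_0$. A subspace is \textit{standard} if it is the sum of $T_0$ and, for each $j$, the space of all matrices with columns in some $\FF_j$-subspace of $\FF_j^{a_j}$. The reflection in a standard subspace belongs to $K$. For tuples of vectors, \textit{generic} means outside a proper real algebraic subset.

\begin{thm} \label{structure}
Let $M$ be a smooth Riemannian manifold and $p \in M$. Then $T_pM$ has a standard decomposition with the following properties.
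\begin{itemize}
\item[(i)] $K$ preserves the curvature tensor at $p$ and all its covariant derivatives.
\item[(ii)] If $T_p\Sigma$ contains a generic triple of vectors and $\Sigma$ is totally geodesic, then $T_p\Sigma$ is standard.
\item[(iii)] If $M$ is analytic, or if $p$ lies in a certain open and dense subset of $M$, then $K$ acts by isometries on a neighborhood of $p$. In particular, every standard subspace is then tangent to a totally geodesic submanifold.
\item[(iv)] If $M$ is complete, simply connected and analytic, then $K$ is a normal subgroup of the isotropy group at $p$.
\end{itemize}
\end{thm}

\begin{cor} \label{equiv}
For $M$ and $p$ as in Theorem \ref{four}, the following are equivalent.
\begin{itemize}
\item[(i)] The triples of points that lie, together with $p$, in a proper connected complete totally geodesic submanifold do not form a null set.
\item[(ii)] Any three points lie, together with $p$, in a proper reflective submanifold.
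\item[(iii)] The isotropy group at $p$ contains a group $U_a(\FF)$ that acts on $T_pM$ as on the sum of $\FF^{a \times x}$ and a trivial module, where $a > 3x > 0$.
\end{itemize}
\end{cor}

These conditions hold for Grassmannians and Stiefel manifolds of large dimension relative to the number of vectors. They also hold for infinite-dimensional families of inhomogeneous metrics, such as warped products with fiber $S^a$, $a \geq 4$. The Grassmannians are singled out by the following axiom.

\smallskip
\textbf{Axiom of triples.} \textit{For every $p \in M$ and $0 \neq z \in T_pM$ there is a nonempty open set of triples in $T_pM$, each of which is tangent to a totally geodesic submanifold that is not tangent to $z$.}

\begin{thm} \label{grass}
A connected smooth Riemannian manifold satisfies the axiom of triples if and only if it is locally isometric to a product of Grassmannians $U_{a+x}(\FF)/U_a(\FF)U_x(\FF)$ with $a > 3x$, their noncompact duals, and Euclidean spaces of dimension $\geq 4$.
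\end{thm}

At the outset of the proof no isometry of $M$ is known, so we have to construct the group. We proceed in three steps.

(i) {\sc The family of hulls.} A generic triple of tangent vectors generates a subspace $S$, its hull. Parallel transport in the family of hulls preserves the Taylor series of the metric restricted to $S$. This produces automorphisms of $S$ and an inequality for the tangent vectors of the family (Proposition \ref{convex}).

(ii) {\sc A single hull.} The inequality relates the family to the stabilizer of a generic pair of vectors in $S$. An estimate for such stabilizers leaves classical groups and four exceptional modules (Proposition \ref{large}). The inequality rules out any motion of the exceptional modules, and we obtain a matrix algebra acting on $S$ (Theorem \ref{hull}).

(iii) {\sc Gluing.} These algebras are the restrictions of one algebra acting on $T_pM$, and its orthogonal centralizer yields $K$ (Section \ref{proofs}).

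Some ingredients have predecessors. The transport in (i) is a linear version of Hermann's observation that horizontal transport between totally geodesic fibers is isometric (\cite{He}). Hulls resemble the generalized sections of \cite{GOT}, and generating subspaces by gradients also occurs in \cite{MR}. Proposition \ref{convex} is in the spirit of Kostant's convexity theorem and its extension by Mendes (\cite{Me}). The estimate in (ii) is due to Andreev, Vinberg and Elashvili (\cite{AVE}).

\section{Preliminaries and notations} \label{prel}

We denote by $\cu_a(\FF)$ the Lie algebra of $U_a(\FF)$ and by $\su_a(\FF)$ its derived algebra. A \textit{block} of a Euclidean space is a subspace together with an isometric identification with some $\FF^{a \times x}$. We let $U_a(\FF)$ act trivially on the orthogonal complement of the block. The \textit{right algebra} of the block consists of the right multiplications by $\FF^{x \times x}$, extended by zero. Every orthogonal module of this algebra is of the form $\FF^{e \times x}$, and module maps are left multiplications by matrices.

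Two matrices in $\FF^{a \times x}$ have $2x$ columns altogether. Therefore:
\begin{equation} \label{orbits}
\mbox{If $a > 2x$, then $U_a(\FF)$ and $\exp(\su_a(\FF))$ have the same orbits on pairs.}
\end{equation}

Let $T$ be a Euclidean space of dimension $n$ and $\cF$ a set of polynomials on $T \times T$. A subspace $S \subseteq T$ is a \textit{subsystem} if both partial gradients $\nabla_1 f(y,z)$ and $\nabla_2 f(y,z)$ lie in $S$ for all $y,z \in S$ and $f \in \cF$. We write $\Aut(S)$ for the compact group of all $g \in O(S)$ with $f(gy,gz) = f(y,z)$ for all $y,z \in S$ and $f \in \cF$. The fixed space of an element of $\Aut(S)$ is again a subsystem.

\begin{lm} \label{taylor}
Let $g$ be a smooth Riemannian metric, written in normal coordinates on $T = T_pM$. Let $\cF$ consist of the homogeneous terms of the Taylor series of $(y,z) \mapsto g_y(z,z)$. If $\Sigma$ is totally geodesic and $p \in \Sigma$, then $S = T_p\Sigma$ is a subsystem.
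\end{lm}

\begin{proof}
Near $p$ the submanifold $\Sigma$ coincides with $S$. Let $y,z \in S$ with $y$ small, and let $\nu \in S^\perp$. Along a geodesic of $\Sigma$, Jacobi fields with normal initial data remain normal. Hence $g_y(z,\nu) = 0$. For the constant vector fields $z$ and $\nu$ we get along $\Sigma$
\[
0 = 2g(\nabla_z z,\nu) = 2\partial_z g(z,\nu) - \partial_\nu g(z,z) = -\partial_\nu g(z,z).
\]
Thus both gradients of $g_y(z,z)$ lie in $S$, and the same holds for each Taylor term.
\end{proof}

Our geometric results will follow from an algebraic one.

\begin{thm} \label{algebraic}
For every $(T,\cF)$ there is a standard decomposition of $T$ such that $K$ is a normal subgroup of $\Aut(T)$ and every subsystem containing a generic triple is standard.
\end{thm}

\section{The family of generic hulls} \label{family}

The \textit{hull} $\langle v \rangle$ of $v = (v_1,v_2,v_3) \in T^3$ is the smallest subsystem containing $v_1,v_2,v_3$. Let $\Phi$ be the smallest vector space of polynomial maps $T^3 \to T$ that contains the three projections and is closed under $(\varphi,\psi) \mapsto \nabla_i f(\varphi,\psi)$ for $f \in \cF$. Then $\langle v \rangle = \{\varphi(v) : \varphi \in \Phi\}$. So the dimension of $\langle v \rangle$ takes its maximal value $k$ for generic $v$. If $k = n$, then Theorem \ref{algebraic} holds with $s = 0$. From now on we assume $k < n$.

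Choose $\varphi_1,\ldots,\varphi_k \in \Phi$ with $\varphi_1 \wedge \ldots \wedge \varphi_k \neq 0$, and divide this polynomial map by the greatest common divisor of its components. The zero set $B$ of the resulting map has codimension $\geq 2$ in $T^3$. For $v \notin B$ its value is the Pl\"ucker vector of a $k$-dimensional subspace $S(v)$. By continuity, $S(v)$ is a subsystem containing $v_1,v_2,v_3$. We fix a nonempty Zariski open set $\cO \subseteq T^3 \setminus B$ such that for all $v \in \cO$:
\begin{itemize}
\item $\langle v \rangle = S(v)$;
\item the set $\{u \in T : (v_1,v_2,u) \in B\}$ has codimension $\geq 2$ in $T$.
\end{itemize}
The second condition is generic because $\dim(B) \leq 3n-2$.

The spaces $S(v)$ form a subbundle of the trivial bundle over $T^3 \setminus B$, with an induced metric connection. Parallel sections have derivatives perpendicular to the fibers, while the gradients of $f \in \cF$ are tangent to the fibers. Hence \textit{parallel transport preserves the restrictions of all $f \in \cF$.}

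We fix $S = S(v)$ with $v \in \cO$, and put
\[
N = S^\perp, \qquad H = \Aut(S), \qquad \ch = \mbox{Lie algebra of } H.
\]
Generic triples of $S$ lie in $\cO$ and have hull $S$. For $\xi \in T^3$ let $J_\xi : S \to N$ be the second fundamental form of the subbundle at $v$. Thus $J_\xi y$ is the normal part of the derivative in direction $\xi$ of any section through $y$. Let $V = \{J_\xi : \xi \in T^3\}$.

\begin{lm} \label{V}
The space $V$ does not depend on the choice of $v \in S^3 \cap \cO$. The map $V \to N^3$, $J \mapsto (Jv_1,Jv_2,Jv_3)$, is an isomorphism. For all $J,J' \in V$ we have
\[
\Omega(J,J') := J^tJ' - J'^tJ \in \ch.
\]
\end{lm}

\begin{proof}
Let $\tau_t$ be parallel transport along $v + t\xi$. If $v' \in S^3 \cap \cO$, then $S(v+t\xi) = S(\tau_t v')$ for small $t$. This gives the independence. The vector $J_\xi v_i$ is the normal part of $\xi_i$. Moreover $J_\xi = 0$ for $\xi \in S^3$, because then $S(v+t\xi) = S$ for small $t$. This gives the isomorphism. Finally, by the Gauss equation, $\Omega$ is the curvature of the connection up to sign, and the holonomy group lies in $H$.
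\end{proof}

\begin{lm} \label{max}
Let $\FF^{a \times x}$ be a block of $S$ with $a > 2x$ and $\su_a(\FF) \subseteq \ch$. Then $U_a(\FF) \subseteq H$ and $a \leq 3x$.
\end{lm}

\begin{proof}
An orthogonal map that agrees on each pair of vectors with some element of $H$ belongs to $H$. So $U_a(\FF) \subseteq H$ by (\ref{orbits}). If $a > 3x$, a nontrivial element of $U_a(\FF)$ fixes $v_1,v_2,v_3$. Its fixed space is then a proper subsystem of $S$ containing $v$, which contradicts $\langle v \rangle = S$.
\end{proof}

In the rest of this section, and in Sections \ref{stab} and \ref{onehull}, $v$ is a generic triple of $S$. We put
\[
L = \{g \in H : gv_1 = v_1,\ gv_2 = v_2\}, \qquad W = \{J \in V : Jv_1 = Jv_2 = 0\},
\]
and denote the Lie algebra of $L$ by $\cl$. By Lemma \ref{V} we have $\Omega(W,W) \subseteq \cl$, and $J \mapsto Jv_3$ maps $W$ onto $N$. Also, $V$ is the sum of the three spaces $W$ that belong to the three pairs in $v$.

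\begin{prop} \label{convex}
Let $y,z \in S$ satisfy $\langle gy,z \rangle \leq \langle y,z \rangle$ for all $g \in L$. Then $\langle Jy,Jz \rangle \geq 0$ for all $J \in W$.
\end{prop}

\begin{proof}
The set $T' = \{u \in T : (v_1,v_2,u) \notin B\}$ is connected. For $u \in T'$, parallel transport along a path in $\{(v_1,v_2)\} \times T'$ gives an isometry $\iota_u : S(v_1,v_2,u) \to S$ that preserves $\cF$ and fixes $v_1$ and $v_2$. It is unique up to $L$, so
\[
q : T' \to S/L, \qquad q(u) = L \cdot \iota_u(u),
\]
is well defined. Along a path $u(t)$, the speed of $\iota_{u(t)}(u(t))$ is the length of the projection of $\dot u(t)$ onto $S(v_1,v_2,u(t))$. So $q$ does not increase lengths. Since $T \setminus T'$ has codimension $\geq 2$, it follows that $q$ is $1$-Lipschitz for the Euclidean distance.

Write $J = J_\xi$ with $\xi = (0,0,\nu)$, and let $\tau_t$ be parallel transport along $v + t\xi$. Fix a small $t$. For generic $y \in S$ the triple $(v_1,v_2,\tau_t y)$ lies in $\cO$ and has hull $S(v+t\xi)$. Hence $q(\tau_t y) = Ly$. In the same way $q(z) = Lz$ for generic $z \in S$. Therefore
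\[
|\tau_t y - z| \geq \operatorname{dist}(Ly,Lz).
\]
By continuity this holds for all $y,z \in S$.

For $y,z$ as in the statement the right-hand side equals $|y-z|$. So $t \mapsto \langle \tau_t y,z \rangle$ has a local maximum at $0$. Differentiating the identity $\langle \frac{d}{dt}\tau_t y,\tau_t z \rangle = 0$ shows that its second derivative at $0$ is $-\langle Jy,Jz \rangle$.
\end{proof}

\begin{cor} \label{kill}
The maps in $W$ vanish on the following subspaces of $S$:
\begin{itemize}
\item[(i)] the fixed space of $L$;
\item[(ii)] any block $\FF^{b \times m}$ with $b < m$ on which $L$ acts through $U_b(\FF)$;
\item[(iii)] any block $\CC^{b \times m}$ with $m \geq 2$ and $b < 2m$ on which $L$ acts through $SU_b$.
\end{itemize}
\end{cor}

\begin{proof}
For (i), apply Proposition \ref{convex} with $z = -y$.

Next let $S = S' \oplus S''$ be an $L$-invariant orthogonal decomposition, and let $y' \in S'$ and $y'' \in S''$. The proposition applies to $y = y' + ty''$ and $z = y'$ for all $t \in \RR$, which gives $\langle Jy',Jy'' \rangle = 0$. By polarization, $J^tJ' + J'^tJ$ preserves $S'$ for all $J,J' \in W$. So does $\Omega(J,J') \in \cl$. Hence $J^tJ'$ commutes with every symmetric operator that commutes with $L$.

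Let $Z$ be a block as in (ii) or (iii). Since $m \geq 2$, its right algebra is generated by symmetric operators, so it commutes with all $J^tJ'$. Thus $C(Jy) = J(Cy)$ defines an orthogonal module structure on the span of $WZ$, and we identify this span with $\FF^{e \times m}$. Each $J \in W$ acts on $Z$ by a matrix $J_0 \in \FF^{e \times b}$, and maps $Z^\perp$ into the complement of $\FF^{e \times m}$. Since $Wv_3 = N$, the matrices $J_0$ form a real vector space $W_0$ with
\[
\dim(W_0) \geq em\dim_\RR(\FF).
\]
In case (ii) this forces $e = 0$. In case (iii) the condition $\Omega(W,W) \subseteq \cl$ gives $\operatorname{Im}\tr(J_0^*J_0') = 0$. So $W_0$ is isotropic for the standard symplectic form on $\CC^{e \times b}$. Then $2em \leq eb$, and again $e = 0$.
\end{proof}

\section{Stabilizers of generic pairs} \label{stab}

In this section we determine the simple ideals of $\ch$ that contribute to $\cl$. We begin with three lemmas on representations.

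\begin{lm} \label{gram}
Let $\cA$ be the right algebra of a block $\FF^{a \times x}$ with $a \geq x$ and $(\FF,x) \neq (\HH,1)$. An orthogonal map that normalizes $\cA$ and fixes a generic pair of vectors centralizes $\cA$.
\end{lm}

\begin{proof}
Let $y_1,y_2$ be the components of the two vectors in the block. The induced automorphism of $\cA$ preserves the trace form and the functionals $C \mapsto \langle y_iC,y_j \rangle$. Hence it fixes the matrices $y_i^*y_j$.

It remains to see that these matrices generate $\FF^{x \times x}$ as a real algebra. This is a Zariski open condition, so one example suffices. Since $(\FF,x) \neq (\HH,1)$, the real $*$-algebra $\FF^{x \times x}$ is generated by the identity $I$ and one matrix $C$. Take $y_1 = I$ and $y_2 = C$, with $a-x$ zero rows added.
\end{proof}

Let $\cs$ be a compact simple Lie algebra with Killing form $\kappa$, and let $R$ be a real $\cs$-module. The ratio $r(\cs,R) = \tr_R(X^2)/\kappa(X,X)$ does not depend on $0 \neq X \in \cs$, and it is additive in $R$.

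\begin{lm}[\cite{AVE}] \label{ratio}
Let $\ck \subseteq \so(R)$ be a subalgebra with simple ideals $\cs_1,\ldots,\cs_l$. Suppose that $A \in \ck$ annihilates a generic pair of vectors. Let $A_0$ be its central component and $A_i$ its component in $\cs_i$. Then
\[
\sum_{i=1}^l \bigl(1 - 2r(\cs_i,R)\bigr)\,|\kappa(A_i,A_i)| \geq 2\,|\tr_R(A_0^2)|.
\]
\end{lm}

\begin{proof}
The stabilizer $\ck'$ of a generic pair acts trivially on the normal space of its orbit. So $R \oplus R$ is the sum of $\ck/\ck'$ and a trivial $\ck'$-module. This gives $2|\tr_R(A^2)| \leq |\kappa(A,A)|$. The ideals are mutually orthogonal for both forms.
\end{proof}

The complex irreducible modules with ratio less than $1$ are listed in \cite{AVE}. Modules of complex or quaternionic type have to be doubled when we pass to real modules. The result for $r(\cs,R) \leq \frac12$ is Table \ref{small}. For $\su_2$ the module $\HH$ has ratio $\frac12$, and every other nontrivial irreducible module has ratio $\geq 1$.

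\begin{table}[h]
\caption{Nontrivial irreducible real modules with $r(\cs,R) \leq \frac12$ and $\dim(\cs) > 3$, up to automorphisms}
\label{small}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|ccc|ccccccc|}
\hline
$\cs$ & $\so_a$ & $\su_a$ & $\syp_a$ & $\so_7$ & $\so_9$ & $\so_{10}$ & $\syp_3$ & $\cg_2$ & $\cf_4$ & $\ce_6$ \\
$R$ & $\RR^a$ & $\CC^a$ & $\HH^a$ & $\RR^8$ & $\RR^{16}$ & $\CC^{16}$ & $\RR^{14}$ & $\RR^7$ & $\RR^{26}$ & $\CC^{27}$ \\
$r$ & $\frac{1}{a-2}$ & $\frac1a$ & $\frac{1}{a+1}$ & $\frac15$ & $\frac27$ & $\frac12$ & $\frac12$ & $\frac14$ & $\frac13$ & $\frac12$ \\
\hline
\end{tabular}
\end{table}

\begin{lm} \label{exstab}
Let $(\cs,R)$ be one of the pairs in Table \ref{exc}. The stabilizer of a generic pair of vectors in the normalizer of $\cs$ in $O(R)$ is the group shown there. As a module of this group, $R$ is the sum of the block shown there and a trivial module.
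\end{lm}

\begin{table}[h]
\caption{The four exceptional modules}
\label{exc}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|cccc|}
\hline
$\cs$ & $\so_8$ & $\so_9$ & $\syp_3$ & $\cf_4$ \\
$R$ & $\RR^8_+ \oplus \RR^8_-$ & $\RR^{16}$ & $\RR^{14}$ & $\RR^{26}$ \\
Stabilizer & $Sp_1$ & $SU_3$ & $U_1$ & $SU_3$ \\
Block & $\HH^{1 \times 2}$ & $\CC^{3 \times 2}$ & $\CC^{1 \times 3}$ & $\CC^{3 \times 3}$ \\
\hline
\end{tabular}
\end{table}

\begin{proof}
For $\so_8$, an element of the normalizer that interchanges the two summands fixes no generic vector. The other elements form $Spin_8$. Two vectors in $\RR^8_+$ reduce this group to $Spin_6 = SU_4$. Two vectors in $\RR^8_- = \CC^4$ reduce it further to $SU_2 = Sp_1$, which acts on each summand as on $\HH \oplus \RR^4$.

For $\so_9$ the normalizer is $Spin_9$. The first vector reduces it to $Spin_7$, acting on $\RR \oplus \RR^7 \oplus \RR^8$. The second vector reduces it to $SU_3$.

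For $\syp_3$ and $\cf_4$, the module consists of the traceless Hermitian $3 \times 3$ matrices over $\HH$ or $\OO$. The normalizer is $\pm\exp(\cs)$. The elements of $-\exp(\cs)$ reverse the invariant cubic form and so fix no generic vector. We diagonalize the first matrix and then make two off-diagonal entries of the second one real. Its third off-diagonal entry generates a copy of $\CC$. The stabilizer consists of the automorphisms of $\HH$ or $\OO$ that fix this copy, and they act entry by entry.
\end{proof}

We call a simple ideal $\cs$ of $\ch$ \textit{large} if $\dim(\cs) > 3$ and $\cl$ projects nontrivially onto $\cs$. This does not depend on the generic pair. We write $S_\cs$ for the span of $\cs S$, which is an $\ch$-invariant subspace.

\begin{prop} \label{large}
Let $\cs$ be a large ideal. Then either $S_\cs$ is a block $\FF^{a \times x}$ with $x < a$ and $\cs = \su_a(\FF)$, or $(\cs,S_\cs)$ occurs in Table \ref{exc}. The spaces $S_\cs$ of distinct large ideals are orthogonal, and $L$ normalizes each large ideal.
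\end{prop}

\begin{proof}
Choose $A \in \cl$ with nonzero component in $\cs$. Write the isotypic components of the $\cs$-module $S_\cs$ as blocks $\FF_j^{a_j \times x_j}$, where $\cs$ acts on the left and generates the algebra $\FF_j^{a_j \times a_j}$. If $x_j \geq a_j$, then Lemma \ref{gram}, with left and right interchanged, shows that $\exp(tA)$ centralizes this algebra. This is impossible, so $x_j < a_j$ for all $j$.

The algebra $\ch$ acts on $S_\cs$ through $\ck = \cs \oplus \bigoplus_j \cu_{x_j}(\FF_j)$. The Killing form of $\cu_x(\FF)$ is bounded in absolute value by $x+1$ times the real trace form of $\FF^x$. So any simple algebra that acts nontrivially on $S_\cs$ through $\bigoplus_j \cu_{x_j}(\FF_j)$ has ratio at least $a_j/(x_j+1) \geq 1$ for some $j$. Lemma \ref{ratio} for $\ck$ now gives $r(\cs,S_\cs) \leq \frac12$, and in case of equality $A|_{S_\cs} \in \cs$.

In particular, no other large ideal acts nontrivially on $S_\cs$, which proves the orthogonality. The group $L$ permutes the large ideals. It cannot move any of them, because the components of $v_1$ in the spaces $S_\cs$ have distinct lengths.

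By Table \ref{small}, we have to exclude the following modules.

{\sc Case 1.} $(\so_7,\RR^8)$ and $(\cg_2,\RR^7)$. These act transitively on orthonormal pairs. As in the proof of Lemma \ref{max} we get $O(S_\cs) \subseteq H$, and this contradicts that lemma.

{\sc Case 2.} $(\so_7,\RR^7 \oplus \RR^8)$, $(\so_7,2\RR^8)$, $(\so_9,\RR^9 \oplus \RR^{16})$, $(\cg_2,2\RR^7)$, and $\so_8$ with three $8$-dimensional summands, not all equivalent. All summands are of real type, so $A|_{S_\cs} \in \cs$ by Lemma \ref{gram}. A generic pair in one summand reduces $\cs$ to $\su_3$ or $\su_2$; for $\so_8$ we use two inequivalent summands. In every nontrivial module of $\su_3$ or $\su_2$ a generic pair has zero stabilizer: by Lemma \ref{ratio} only $\CC^3$ and $\HH$ need to be checked. The remaining summand therefore gives $A|_{S_\cs} = 0$, a contradiction.

{\sc Case 3.} $(\so_6,\RR^6 \oplus \CC^4)$, $(\so_{10},\CC^{16})$ and $(\ce_6,\CC^{27})$. The ratio is $\frac12$, so again $A|_{S_\cs} \in \cs$. In the first module, two vectors in $\RR^6$ reduce $\so_6$ to $\su_2 \oplus \su_2$, which has zero generic stabilizer in $\CC^4 = \CC^2 \oplus \CC^2$. In the other two modules the stabilizer of one generic vector is $\su_4$ and $\so_8$ respectively (see \cite{HH}). Up to trivial summands, it acts on two copies of $\RR^6 \oplus \CC^4$ and of $\RR^8 \oplus \RR^8_+ \oplus \RR^8_-$ respectively. We have just seen that the generic stabilizer of these actions is zero.
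\end{proof}

\section{The structure of a generic hull} \label{onehull}

We now determine $V$, first on the spaces $S_\cs$ of the large ideals and then on their complement.

\begin{prop} \label{excprop}
If $\cs$ is large and $(\cs,S_\cs)$ occurs in Table \ref{exc}, then $VS_\cs = \{0\}$.
\end{prop}

\begin{proof}
By Proposition \ref{large} and Lemma \ref{exstab}, $L$ acts on $S_\cs$ through the stabilizer in Table \ref{exc}. Each block in that table satisfies (ii) or (iii) of Corollary \ref{kill}, and its complement in $S_\cs$ is fixed by $L$. So $W$ vanishes on $S_\cs$. Since $V$ is a sum of three such spaces $W$, the assertion follows.
\end{proof}

\begin{prop} \label{classical}
Let $\cs = \su_a(\FF)$ be large with $S_\cs = \FF^{a \times x}$, and let $\cA$ be the right algebra of this block. Then $J^tJ'$ commutes with $\cA$ for all $J,J' \in V$. If $VS_\cs \neq \{0\}$, then $a = 3x$ and $U_a(\FF) \subseteq H$.
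\end{prop}

\begin{proof}
We first show that $W$ vanishes on $\cA v_1$. The group $L$ normalizes $\cA$. If $(\FF,x) \neq (\HH,1)$, it centralizes $\cA$ by Lemma \ref{gram}. Then $\cA v_1$ is fixed by $L$, and Corollary \ref{kill}(i) applies.

Let $(\FF,x) = (\HH,1)$, and let $y_1,y_2 \in \HH^a$ be the components of $v_1,v_2$. An element of $L$ acts on $\HH^a$ as an element of $Sp_aSp_1$ that fixes $y_1$ and $y_2$. So it has the form $y_ic \mapsto y_i\,qcq^{-1}$ on $y_i\HH$, where $q \in Sp_1$ commutes with $y_1^*y_2$. This quaternion generates a copy of $\CC$. Hence $L$ fixes $y_1\CC$, and it acts through $U_1$ on the block $y_1\CC^\perp + y_2\CC^\perp \cong \CC^{1 \times 2}$. Parts (i) and (ii) of Corollary \ref{kill} show that $W$ vanishes on $y_1\HH = \cA v_1$.

The same holds for the pair $(v_1,v_3)$. So every $J \in V$ with $Jv_1 = 0$ vanishes on $\cA v_1$. Consequently, for $C \in \cA$ and generic $y \in S$ there is $\rho_y \in \End(N)$ with $JCy = \rho_yJy$ for all $J \in V$. For a generic pair $(y,z)$ we get
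\[
\rho_{y+z}(Jy + Jz) = \rho_yJy + \rho_zJz.
\]
Since $Jy$ and $Jz$ can be prescribed independently, $\rho_y = \rho_z$. Thus there is $\rho(C) \in \End(N)$ with $JC = \rho(C)J$ for all $J \in V$.

Put $E = \rho(C) - \rho(C^t)^t$. Then $[J^tJ',C] = J^tEJ'$, and we have to show that $E = 0$. Let $Jv_1 = J'v_1 = 0$. Then $\Omega(J,J')$ annihilates $v_1$ and $\cA v_1$. It also normalizes $\cA$, since it lies in $\ch$. So $[\Omega(J,J'),C]$ is an element of $\cA$ that annihilates $v_1$. It vanishes because the component of $v_1$ in the block has rank $x$. Therefore
\[
0 = \langle [\Omega(J,J'),C]v_2,v_3 \rangle = \langle EJ'v_2,Jv_3 \rangle - \langle EJv_2,J'v_3 \rangle.
\]
We may take $Jv_2 = 0$ and prescribe $Jv_3$ and $J'v_2$ arbitrarily. This gives $E = 0$.

The span of $VS_\cs$ is now a module $\FF^{e \times x}$. Each $J \in V$ acts on $S_\cs$ by a matrix in $\FF^{e \times a}$ and maps $S_\cs^\perp$ into the complement of this module. Since $V \to N^3$ is onto, $ea \geq 3ex$. If $e > 0$, then Lemma \ref{max} gives $U_a(\FF) \subseteq H$ and $a = 3x$.
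\end{proof}

Let $S'$ be the orthogonal complement in $S$ of the spaces $S_\cs$ of all large ideals. By the last two propositions, every $J^tJ'$ preserves $S'$. Moreover, on each $S_\cs$ the operator $\Omega(J,J')$ either vanishes or acts as an element of $\cu_a(\FF) \subseteq \ch$. Subtracting these elements, we see that
\begin{equation} \label{omega}
\Omega'(J,J') \in \ch,
\end{equation}
where $\Omega'(J,J')$ agrees with $\Omega(J,J')$ on $S'$ and is zero on its complement.

\begin{prop} \label{rest}
There are mutually orthogonal $3$-dimensional subspaces $P_i \subseteq S'$ such that $O(P_i) \subseteq H$ and $\so(P_i)$ is an ideal of $\ch$. The maps in $V$ vanish on the complement of $\bigoplus_i P_i$ in $S'$, and every $J^tJ'$ preserves each $P_i$.
\end{prop}

\begin{proof}
{\sc Step 1: $\Omega'(W,W) = \{0\}$.} Let $A = \Omega'(J,J')$ with $J,J' \in W$. Then $A \in \cl$. It vanishes on $S_\cs$ for every large $\cs$, so it has no component in a large ideal. Hence it has no component in any simple ideal of dimension $> 3$. By Lemma \ref{ratio}, its central component is zero, and its nonzero components lie in ideals $\cs \cong \su_2$ with $S_\cs \cong \HH$.

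Suppose that $\cs$ is such an ideal. Nonzero elements of $\cs$ are invertible on $S_\cs$, whereas $A$ annihilates the component of $v_1$ in $S_\cs$. So a second ideal $\cs'$ of this kind acts nontrivially on $S_\cs$. Then $S_{\cs'} = S_\cs$, and $\ch$ contains $\cs \oplus \cs' = \so(S_\cs) \cong \so_4$. This contradicts Lemma \ref{max}. Thus $A = 0$.

{\sc Step 2: $V|_{S'}$ is spanned by maps of rank one.} Let $N'$ be the span of $VS'$, and let $u$ be the component of $v_3$ in $S'$. Then $Wu = N'$. By Step 1,
\[
\langle Jy,J'z \rangle = \langle Jz,J'y \rangle \qquad (J,J' \in W,\ y,z \in S').
\]
Taking $z = u$ shows that $Ju = 0$ implies $J|_{S'} = 0$. So $B_y(Ju) = Jy$ defines $B_y \in \End(N')$ for $y \in S'$. The displayed identity says that the operators $B_y$ are symmetric and commute. If $Ju$ is a common eigenvector, then $J|_{S'}$ has rank one. These maps span $W|_{S'}$. Hence $V|_{S'}$ is spanned by nonzero maps
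\[
J_\alpha = \langle \lambda_\alpha,\cdot\, \rangle \nu_\alpha, \qquad \lambda_\alpha \in S', \quad \nu_\alpha \in N'.
\]

{\sc Step 3.} Put $P_\alpha = \{J^t\nu_\alpha : J \in V\} \subseteq S'$. This space contains $\lambda_\alpha$, and $\dim(P_\alpha) \geq 3$ because $V \to N^3$ is onto. By (\ref{omega}), $\ch$ contains $\lambda_\alpha \wedge P_\alpha$, which generates $\so(P_\alpha)$. Lemma \ref{max} gives $O(P_\alpha) \subseteq H$ and $\dim(P_\alpha) = 3$.

Suppose that $H$ contains the reflection in a hyperplane $w^\perp$, where $w$ is neither contained in $P_\alpha$ nor perpendicular to it. This reflection moves $P_\alpha$ to a different hyperplane of $P_\alpha + \RR w$. Then $\ch$ contains $\so(P_\alpha + \RR w) \cong \so_4$, contrary to Lemma \ref{max}.

It follows that each of the spaces $P_\beta$, and each $gP_\alpha$ with $g \in H$, is equal or perpendicular to $P_\alpha$. By continuity the identity component of $H$ preserves $P_\alpha$, so $\so(P_\alpha)$ is an ideal. If $P_\alpha \neq P_\beta$, then
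\[
\langle \nu_\alpha,\nu_\beta \rangle \lambda_\beta = J_\beta^t\nu_\alpha \in P_\alpha \cap P_\beta = \{0\},
\]
and so $J_\alpha^tJ_\beta = 0$. The distinct spaces among the $P_\alpha$ have the required properties.
\end{proof}

We regard each $P_i$ as a block $\RR^{3 \times 1}$, and we collect the remaining summands on which $V$ vanishes in one space $S_0$. The three propositions then give the main result of this section.

\begin{thm} \label{hull}
There is an orthogonal decomposition $S = S_0 \oplus \bigoplus_j \FF_j^{3x_j \times x_j}$ with the following properties.
\begin{itemize}
\item[(i)] $U_{3x_j}(\FF_j) \subseteq H$ for all $j$, and $\ca = \bigoplus_j \su_{3x_j}(\FF_j)$ is an ideal of $\ch$.
\item[(ii)] $V$ vanishes on the fixed space $S_0$ of $\ca$. For all $J,J' \in V$, the operator $J^tJ'$ commutes with the centralizer $\cC$ of $\ca$ in $\End(S)$.
\end{itemize}
Here $\cC$ is the sum of $\End(S_0)$ and the right algebras of the blocks.
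\end{thm}

\section{Reflective submanifolds and Grassmannians} \label{proofs}

\begin{proof}[Proof of Theorem \ref{algebraic}]
Theorem \ref{hull} applies to $S(v)$ for every $v \in \cO$. Let $D \subseteq \cO$ be an open ball. The holonomy over $D$ lies in the identity component of $H$. So each of the finitely many semisimple ideals of $\ch$ extends to a parallel family over $D$. Property (i) of Theorem \ref{hull} is preserved by parallel transport, and property (ii) is a closed condition on $v$. By Baire's theorem we can shrink $D$ so that a single parallel family $\ca(v)$ satisfies both properties on $D$.

The centralizers $\cC(v)$ form a parallel bundle of algebras. It is flat, because the curvature $\Omega$ commutes with $\cC(v)$. Let $C$ be a parallel section. By property (ii), the formula $\rho(C)Jy = JCy$ defines a $*$-representation $\rho$ of $\cC(v)$ on $N = S(v)^\perp$. It is smooth in $v$, since $\rho(C)\nu = J_{(\nu,0,0)}Cv_1$. Put
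\[
\hat C(v) = C(v) \oplus \rho(C(v)) \in \End(T).
\]

We claim that $\hat C$ is constant. For a section $y$ of the bundle of hulls we have
\[
\partial_\xi(\hat Cy) = C\nabla_\xi y + J_\xi Cy = \hat C\,\partial_\xi y.
\]
Thus $\partial_\xi\hat C$ vanishes on $S(v)$. We differentiate $(\partial_\xi\hat C)y = 0$ in direction $\eta$ and use the symmetry of second derivatives to obtain
\[
(\partial_\xi\hat C)J_\eta y = (\partial_\eta\hat C)J_\xi y.
\]
Take $y = v_i$ and $\xi_i = 0$. The right-hand side vanishes, while $J_\eta v_i$ is an arbitrary vector in $N$. So $\partial_\xi\hat C = 0$ whenever one component of $\xi$ is zero. Such $\xi$ span $T^3$, which proves the claim.

The operators $\hat C$ therefore form a fixed $*$-algebra acting on $T$. As $\rho$ vanishes on $\End(S_0)$, this algebra gives a decomposition
\[
T = S_0 \oplus \bigoplus_j \FF_j^{a_j \times x_j}, \qquad a_j \geq 3x_j.
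\]
For $v \in D$, the hull $S(v)$ contains $S_0$ and is a submodule whose column spaces have dimension $3x_j$. Let $T_0$ be the sum of $S_0$ and the blocks with $a_j = 3x_j$. We obtain a standard decomposition. For generic $v \in D$, a comparison of dimensions shows that
\begin{equation} \label{formula}
\langle v \rangle \mbox{ is the smallest standard subspace containing } v_1,v_2,v_3.
\end{equation}
Both subspaces depend rationally on $v$, so (\ref{formula}) holds for generic $v \in T^3$.

Let $Q$ be a subsystem containing such a triple. Then generic triples of $Q$ also satisfy (\ref{formula}). Hence $Q$ contains $T_0$ and is invariant under the right algebras of the blocks, which means that $Q$ is standard.

Next, let $A$ belong to the Lie algebra of $K$, and let $f \in \cF$ and $v \in D$. The compression $A'$ of $A$ to $S(v)$ lies in $\bigoplus_j \cu_{3x_j}(\FF_j)$, and hence in the Lie algebra of $\Aut(S(v))$. The gradients of $f$ at $(v_1,v_2)$ lie in $S(v)$. Therefore
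\[
df_{(v_1,v_2)}(Av_1,Av_2) = df_{(v_1,v_2)}(A'v_1,A'v_2) = 0.
\]
This polynomial identity holds on an open set and thus everywhere. By (\ref{orbits}) we get $K \subseteq \Aut(T)$.

Finally, $\Aut(T)$ permutes the generic hulls. So it normalizes the algebra generated by the orthogonal projections onto their complements. Differences of these projections span the traceless Hermitian matrices in each block. Hence this algebra is $\bigoplus_j \FF_j^{a_j \times a_j}$, acting on the left. Its group of unitary elements is $K$, so $K$ is normal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
We apply Theorem \ref{algebraic} to the set $\cF$ of Lemma \ref{taylor}. Then (ii) is immediate. The group $K$ preserves the Taylor series of the metric in normal coordinates, which gives (i), and also (iii) in the analytic case.

For smooth metrics we use a theorem of Nomizu (\cite{N}). At every point $p$ of an open and dense subset, each $A \in \so(T_pM)$ that annihilates all covariant derivatives $\nabla^jR$, $j \geq 0$, comes from a local Killing field vanishing at $p$. Such fields are linear in normal coordinates. So the function $g_y(z,z)$ is invariant under the identity component of $K$ for small $y$. By (\ref{orbits}) it is invariant under $K$.

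In a complete, simply connected, analytic manifold, local isometries extend to global ones (\cite[Chapter VI, Section 6]{KN}). The isotropy group at $p$ is then $\Aut(T_pM)$, and (iv) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four} and Corollary \ref{equiv}]
The nongeneric triples in $T_pM$ form a null set, and so does their image in $M^3$ under $\exp_p$. Let $(q_1,q_2,q_3)$ lie outside this image. Let $\Sigma$ be a connected complete totally geodesic submanifold containing $p,q_1,q_2,q_3$. By the Hopf--Rinow theorem, $q_i = \exp_p(v_i)$ with $v_i \in T_p\Sigma$, and this triple is generic. So $T_p\Sigma$ is standard. The reflection in $T_p\Sigma$ belongs to $K$ and is therefore induced by an isometric involution of $M$. The component through $p$ of its fixed point set is $\exp_p(T_p\Sigma) = \Sigma$. This proves the theorem.

If (i) of the corollary holds, the same argument yields a proper standard subspace. So $s \geq 1$, and (iii) holds. Assume (iii). Any three vectors have at most $3x < a$ columns in $\FF^{a \times x}$. They are therefore fixed by a nontrivial involution in $U_a(\FF)$, which gives (ii). Clearly (ii) implies (i).
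\end{proof}

\begin{proof}[Proof of Theorem \ref{grass}]
Assume the axiom of triples. By Theorem \ref{structure}(ii), every totally geodesic submanifold tangent to a generic triple at $p$ is tangent to $T_0$. So $T_0 = \{0\}$ and $-\mathrm{id} \in K$. By Theorem \ref{structure}(i) we get $\nabla R = 0$ at every point. We may therefore replace $M$ by a simply connected symmetric space.

By Theorem \ref{structure}(iv), each $\su_{a_j}(\FF_j)$ is an ideal of the isotropy algebra. Each simple ideal of that algebra acts on only one de Rham factor, and irreducibility holds on each factor, including the Euclidean one. So the blocks in (\ref{standard}) are the tangent spaces of the de Rham factors. The Euclidean factor, if present, thus has dimension $\geq 4$. On every other factor, an ideal $\su_a(\FF)$ of the isotropy algebra acts by $x$ copies of its standard module, with $a > 3x$. By Cartan's list of irreducible symmetric spaces (\cite[Chapter X]{H}), this factor is the corresponding Grassmannian or its dual.

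Conversely, a product as in the theorem has a standard decomposition with $T_0 = \{0\}$ whose group acts by local isometries. So all standard subspaces are tangent to totally geodesic submanifolds. A given vector $z \neq 0$ has a nonzero column in some block. Since $3x_j < a_j$, this column does not lie in the span of the columns of a generic triple.
\end{proof}

\begin{re} \label{sharp}
\rm The isotropy group of $\OO P^2$ is $Spin_9$, acting on $\RR^{16}$. By Lemma \ref{exstab}, the stabilizer of a generic pair of tangent vectors is $SU_3$, and its fixed space has dimension $4$. So three generic points lie on a $4$-dimensional totally geodesic submanifold, which is a complex projective plane. The reflection in it would be an element of $SU_3$ acting as $-\mathrm{id}$ on $\CC^{3 \times 2}$, and there is no such element. Thus Theorem \ref{four} fails for three points.

This submanifold is still a fixed point set of a group of isometries. We do not know whether the smallest totally geodesic submanifold through three generic points always has this weaker property.
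\end{re}

\end{document}
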